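\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Lloc}{\mathbb{L}^1_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}

\title{Optimal Scheduling of Multiclass Many-Server Queues with General Service Times in the Halfin-Whitt Regime}
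\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a queue in which several classes of jobs, each with its own Poisson arrival stream and service distribution, are served without preemption by $N$ identical servers. The objective is to minimize a long-run average convex holding cost. In the Halfin-Whitt regime, the asymptotic theory of such scheduling problems has relied on exponential service times. We treat service distributions with a bounded, almost everywhere positive hazard rate and a finite $(2+\epsilon)$ moment. We show that the diffusion-scaled optimal cost converges to the value of a convex control problem driven by one function-valued Gaussian process, and we construct non-idling policies that attain this value. These policies see the ages of the jobs in service only through the function-valued descriptor of Aghajani and Ramanan, summed over the classes. We also bound the scaled queue length uniformly over all non-idling policies, as Gamarnik and Stolyar did for exponential service, and show that this bound can fail when the hazard rates vanish on intervals. Finally, we give a condition on the hazard rates under which the $c\mu$ rule is asymptotically optimal.
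\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}

When several classes of jobs share a pool of servers, a scheduler must decide which class a free server takes next. With one server and linear holding costs, the answer is the $c\mu$ rule, whatever the service distributions \cite{CS}. A version of this rule is also optimal for convex costs in conventional heavy traffic \cite{VM}. Call centers and computer clusters are better described by the regime of Halfin and Whitt \cite{HW}, in which $N$ servers carry a load of $N-\beta\sqrt N$. There the queue and the number of idle servers are both of order $\sqrt N$, and the order of service affects how much capacity will be idle later.

For exponential service times, scheduling in this regime is well understood. Harrison and Zeevi \cite{HZ} formulated a limiting diffusion control problem. Atar, Mandelbaum and Reiman \cite{AMR} proved asymptotic optimality for discounted costs, and Arapostathis, Biswas and Pang \cite{ABP} did so for long-run average costs. Gamarnik and Stolyar \cite{GS} showed that the scaled stationary queue length is tight uniformly over all non-idling policies.

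Measured service times are often far from exponential \cite{Brown}. To our knowledge, neither asymptotic optimality nor uniform tightness has been established in this regime for general class-dependent service distributions. There are two obstacles. The state includes the age of every job in service, so the finite-dimensional Hamilton-Jacobi-Bellman equation used in the works above is not available. Moreover, the known steady-state bounds for general service distributions, such as that of \cite{GG}, are tied to first-come-first-serve order. In this paper we establish both results.

\subsection{Main results and contributions.}

Our starting point is an idea of Aghajani and Ramanan \cite{AR}. To study the single-class queue in steady state, they replace the list of ages by a curve $Z_t$, where $Z_t(r)$ is the conditional expected number of jobs now in service that will still be in service $r$ time units later. We use this curve as the state of a control problem.

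Our first result, Theorem \ref{thm:tight}, bounds the moments of the scaled queue length uniformly in $N$, in time and over all non-idling policies. Proposition \ref{prop:counter} shows that some positivity of the service densities is needed for this. Our main result, Theorem \ref{thm:main}, states that the optimal cost over all non-preemptive policies converges to the value of a Gaussian control problem. The policies competing here may idle, randomize and use the whole history. The theorem also provides non-idling policies that attain the limit. Theorem \ref{thm:cmu} solves the limit problem when the hazard rates are suitably ordered.

Three properties of the curve drive the proofs.
\begin{enumerate}
\item It is additive over classes. One curve suffices, however many classes there are.
\item It is a conditional expectation. Its revisions are asymptotically independent of the past, so that limits of admissible policies remain non-anticipating.
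\item Past queueing adds a nonnegative term to the curve. The area under this term serves as a Lyapunov function for all non-idling policies at once.
\end{enumerate}
We do not treat abandonment, preemption or non-Poisson arrivals. Outside the setting of Theorem \ref{thm:cmu}, we characterize the optimal control as the solution of a convex program, and not in closed form.

\subsection{Relation to prior work.}

The exponential theory has been extended to several server pools \cite{Atar}, to renewal arrivals and service interruptions \cite{APZ}, and to uniform exponential ergodicity \cite{AHP}. Many of these works allow abandonment. Puhalskii and Reiman \cite{PR} obtained finite-horizon diffusion limits for fixed disciplines with phase-type service. Scheduling with general service distributions has been studied on the fluid scale \cite{AKS,LSZZ}, which does not resolve queues of order $\sqrt N$. For exponential jobs on parallel machines, the $c\mu$ rule is known to be optimal when it also favors the longer jobs \cite{CCPW}. Theorem \ref{thm:cmu} is an analogue of that result.

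From \cite{AR} we take the curve and the outline of the argument: a uniform bound, identification of subsequential limits, and uniqueness of the stationary limit. Our state equation is a controlled form of the convolution equations of Reed \cite{Reed} and of Kaspi and Ramanan \cite{KR}, and we construct its stationary solution by the method of Loynes \cite{Loynes}. Tracking target queue ratios is a device from \cite{AMR,GW}. Observing a controlled system at a uniformly distributed time is standard in ergodic control \cite{Kushner}.

\subsection{Notation.}

For $y\in\R^d$, $|y|$ is the $\ell^1$ norm. The simplex $\{y\in\R^d_+:|y|=1\}$ is denoted by $\Delta$, and its vertices by $e_1,\dots,e_d$. For a random variable, $\|\cdot\|_n$ is the $\mathbb L^n$ norm. We write $f*\phi(t)=\int_0^\infty f(y)\phi(t-y)\,dy$. The letter $C$ denotes finite constants that do not depend on $N$, time or the policy.

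The space $\Lloc$ consists of the locally integrable functions on $\R$. The space $\U$ of measurable maps $\R\to\Delta$ is compact and metrizable in the weak-$*$ topology. A stationary random element of $\Lloc$ is evaluated at $t$ as the limit of its averages over $[t-1/n,t]$. For each $t$ this limit exists almost surely, and it depends only on the past.

\section{Assumptions and main results.}

\subsection{Main assumptions.}

There are $d$ classes and $N$ servers, and the system starts empty. We often suppress the index $N$.

\begin{assumption}\label{asm:arr}
The arrival processes $A_1,\dots,A_d$ are independent Poisson processes with rates $\lambda_i^N$. Service times are independent of each other and of the arrivals. Those of class $i$ have distribution $G_i$ with mean $m_i$. For some $\beta>0$,
\[
\lambda_i^N/N\to\lambda_i>0,\qquad \sum_i\lambda_i^Nm_i=N-\beta\sqrt N .
\]
\end{assumption}

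\begin{assumption}\label{asm:ser}
Each $G_i$ has a density $g_i$. With $\Gb_i=1-G_i$ and $h_i=g_i/\Gb_i$, the following hold.
\begin{enumerate}
\item There are $H<\infty$ and $p>1$ such that $h_i\le H$ and $\int x^{p+1}g_i(x)\,dx<\infty$ for all $i$.
\item For all $i$, $h_i>0$ almost everywhere on $(0,\infty)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{asm:cost}
The cost $c:\R_+^d\to\R_+$ is continuous, convex and nondecreasing in each coordinate, with $c(0)=0$. For some $p_0\in[1,p)$, it satisfies $|y|/C-C\le c(y)\le C(1+|y|^{p_0})$.
\end{assumption}

\begin{remark}
Assumption \ref{asm:ser} holds for phase-type and log-normal distributions, for Gamma distributions with shape at least $1$, and for Lomax distributions with shape greater than $2$. Linear costs with positive coefficients satisfy Assumption \ref{asm:cost}.
\end{remark}

Jobs are numbered in the order in which they enter service. Job $j$ enters at time $\tau_j$, has class $\iota_j$, and leaves at time $\tau_j+S_j$. Let $K_i(t)$ count the class $i$ entries in $[0,t]$. The number of waiting class $i$ jobs is $Q_i=A_i-K_i$. We set $Q=(Q_1,\dots,Q_d)$ and $\Qh=Q/\sqrt N$.

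A \emph{policy} chooses the entry times and classes as non-anticipating functions of an independent random seed and of the arrivals, entries and departures observed so far. It must keep $Q\ge0$ and at most $N$ jobs in service. It is \emph{non-idling} if no server is idle while a job waits. The cost of a policy $\pi$ and the optimal cost are
\[
J^N(\pi)=\limsup_{T\to\infty}\frac1T\int_0^T\E\,c(\Qh(t))\,dt,\qquad V^N=\inf_\pi J^N(\pi).
\]

Let $\F_t$ be generated by the seed and the history up to time $t$. Let $\HH_j$ be generated by the seed, the entire arrival processes and $S_1,\dots,S_j$. An unfinished service time affects the history only through the fact that it is unfinished. Hence every policy has the following standard properties.
\begin{itemize}
\item[(P1)] The pair $(\tau_j,\iota_j)$ is $\HH_{j-1}$-measurable. Given $\HH_{j-1}$, $S_j$ has law $G_{\iota_j}$.
\item[(P2)] Arrivals after $t$ are independent of $\F_t$. Given $\F_t\vee\HH_{j-1}$, on the event $\{\tau_j+S_j>t\}$, $S_j$ has law $G_{\iota_j}$ conditioned to exceed $t-\tau_j$.
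\item[(P3)] Departures have $\F_t$-intensity $\mu(t)=\sum_jh_{\iota_j}(t-\tau_j)\one\{\tau_j\le t<\tau_j+S_j\}\le HN$.
\end{itemize}

\subsection{State representation and the limit problem.}

Following \cite{AR}, but summing over all classes, define
\[
Z_t(r)=\sum_{j:\ \tau_j\le t<\tau_j+S_j}\frac{\Gb_{\iota_j}(t-\tau_j+r)}{\Gb_{\iota_j}(t-\tau_j)},\qquad t,r\ge0 .
\]
Removing from $Z_t$ its nominal value and the effect of past queueing leaves a curve $\zeta^N_t$, defined by
\begin{equation}\label{eq:zetaN}
\sqrt N\,\zeta^N_t(r)=Z_t(r)-\sum_i\left[\lambda_i^N\int_r^{t+r}\Gb_i(x)\,dx-\Gb_i(r)Q_i(t)+\int_0^tg_i(t+r-s)Q_i(s)\,ds\right].
\end{equation}
The scheduler can compute $\zeta^N$ from $Z$ and the queue lengths. We set $\zeta^N_t=0$ and $Q(t)=0$ for $t<0$.

The limit of $\zeta^N$ will be the centered Gaussian field $\zeta$, stationary in $t\in\R$, with
\begin{equation}\label{eq:cov}
\E[\zeta_s(r')\zeta_t(r)]=\sum_i\lambda_i\int_0^\infty\frac{\Gb_i(x+r')\,\Gb_i(x+t-s+r)}{\Gb_i(x)}\,dx,\qquad s\le t .
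\end{equation}
This field is continuous in mean square, and $\E|\zeta_t(r)-\zeta_s(r)|^2\le C|t-s|$. We realize it through its paths $t\mapsto\zeta_t(r)$, $r\in\mathbb Q_+$, on the space $\mathbb S=(\Lloc)^{\mathbb Q_+}$. Let $\G_0$ be generated by the restrictions of these paths to $(-\infty,0]$. If $Y$ is a function on $\mathbb S$, then $Y(t)$ denotes its value on the paths shifted by $t$. The process $\xi(t)=\zeta_t(0)$ has unit variance and an integrable covariance function.

A \emph{control} is a $\G_0$-measurable $\Delta$-valued random vector $u$. Its coordinate $u_i(t)$ is the fraction of the queue held in class $i$. The total queue $q$ obeys the \emph{state equation}
\begin{equation}\label{eq:state}
q(t)=\Big(\xi(t)-\beta+\sum_ig_i*(u_iq)(t)\Big)^+,\qquad t\in\R .
\end{equation}
By Proposition \ref{prop:unique} below, \eqref{eq:state} has exactly one stationary solution $q^u$ with finite mean. We define
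\[
J(u)=\E\,c\big(u(0)q^u(0)\big),\qquad V=\inf_uJ(u).
\]
Lemma \ref{lem:convex} shows that this is a convex program. Namely, $V$ is the infimum of $\E\,c(Y)$ over the integrable $\G_0$-measurable vectors $Y\ge0$ that satisfy
\begin{equation}\label{eq:feas}
\sum_i\big(Y_i(0)-g_i*Y_i(0)\big)\ge\xi(0)-\beta\qquad\text{almost surely.}
\end{equation}

\begin{definition}
A control is \emph{regular} if
\[
u(t)=\frac1\delta\int_{t-\delta}^tF\big(\zeta_{s-t_1}(r_1),\dots,\zeta_{s-t_n}(r_n)\big)\,ds
\]
for some $\delta>0$, $t_k\ge0$, $r_k\in\mathbb Q_+$ and some Lipschitz map $F:\R^n\to\Delta$. We write $u^N$ for the same expression with $\zeta^N$ in place of $\zeta$.

A policy \emph{tracks} a continuous adapted $\Delta$-valued process $u^N$ if it is non-idling and, whenever a departure at time $t$ finds jobs waiting, it starts a job from a nonempty class $k$ with $Q_k(t-)\ge u^N_k(t)|Q(t-)|$.
\end{definition}

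Such a class always exists, because the numbers $Q_k-u_k^N|Q|$ sum to zero.

\subsection{Main results.}

\begin{theorem}\label{thm:tight}
Suppose Assumptions \ref{asm:arr} and \ref{asm:ser} hold. Then for every $\gamma\in[1,p)$,
\[
\sup_N\ \sup_{\pi\text{ non-idling}}\ \sup_{t\ge0}\ \E|\Qh(t)|^\gamma<\infty .
\]
\end{theorem}

Theorem \ref{thm:tight} is proved in Section \ref{sec:tightproof}. The next result, proved in Appendix \ref{app:counter}, shows that Assumption \ref{asm:ser}.b cannot simply be dropped.

\begin{proposition}\label{prop:counter}
There are two service distributions with bounded hazard rates and exponential tails that have the following property. If Assumption \ref{asm:arr} holds with $\beta\le1/100$, then under a suitable sequence of non-idling policies,
\[
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\E|\Qh(t)|\,dt=\infty .
\]
\end{proposition}

\begin{theorem}\label{thm:main}
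Suppose Assumptions \ref{asm:arr}--\ref{asm:cost} hold.
\begin{enumerate}
\item We have $V^N\to V$ as $N\to\infty$.
\item If $u$ is a regular control and $\pi^N$ tracks $u^N$, then $J^N(\pi^N)\to J(u)$.
\item The infimum $V$ is attained by some control, and it equals the infimum over regular controls.
\end{enumerate}
Consequently, there are tracking policies $\pi^N$ with $J^N(\pi^N)-V^N\to0$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:mainproof}. For linear costs $c(y)=\sum_ic_iy_i$, the $c\mu$ rule gives priority to the classes in decreasing order of $c_i/m_i$.

\begin{theorem}\label{thm:cmu}
Suppose Assumptions \ref{asm:arr} and \ref{asm:ser} hold, and $c$ is linear with all $c_i>0$. Suppose also that for some $\theta>0$ we have $h_i\le\theta\le h_1$ almost everywhere, for all $i\ne1$.
\begin{enumerate}
\item If $c_1/m_1\le c_i/m_i$ for all $i$, then every non-idling static priority rule that ranks class $1$ last is asymptotically optimal. In particular, so is the $c\mu$ rule, with ties broken against class $1$.
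\item Let $d=2$ and $h_2<\theta$ almost everywhere. There is $\eta>0$ such that the $c\mu$ rule is not asymptotically optimal when $(1-\eta)c_1/m_1<c_2/m_2<c_1/m_1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:cmu} is proved in Section \ref{sec:cmu}.

\section{Dynamics of the state process.}\label{sec:dyn}

From now on Assumptions \ref{asm:arr} and \ref{asm:ser}.a are in force. We invoke Assumption \ref{asm:ser}.b explicitly where it is needed.

\subsection{Noise functionals.}

A \emph{kernel} is a family $k=(f_i,\varphi_i)_{i\le d}$ of Borel functions $f_i(x)$ and $\varphi_i(x,s)$, with $x\in\R$ and $s>0$. We require that they vanish for all sufficiently negative $x$, and that $\int\varphi_i(x,s)G_i(ds)=0$ for all $x$. Set
\[
v_i(x)=\int\varphi_i(x,s)^2G_i(ds),\qquad
\|k\|_n^n=\sum_i\lambda_i\int_\R\Big(|f_i(x)|^n+\int|\varphi_i(x,s)|^nG_i(ds)\Big)dx .
\]
With $\widetilde A_i(t)=A_i(t)-\lambda_i^Nt$, define
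\[
W_t(k)=\frac1{\sqrt N}\Big[\sum_i\int_0^\infty f_i(t-s)\,d\widetilde A_i(s)+\sum_j\varphi_{\iota_j}(t-\tau_j,S_j)\Big].
\]
By (P1), the terms of the last sum are martingale differences with respect to $(\HH_j)$. Their conditional variances add up to $\sum_i\int v_i(t-s)\,dK_i(s)$. The arrival integrals are $\HH_0$-measurable.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item Let $\sigma$ be uniform on $[0,T]$ and independent of the system. Let the function $f$ and the kernel $k$ vanish for $x<-T$. Then under any policy,
\[
\E\int|f(\sigma-s)|\,dK_i(s)\le CN\int|f|,\qquad \E\,W_\sigma(k)^2\le C\|k\|_2^2 .
\]
\item Under any non-idling policy, $\|W_t(k)\|_n\le C_n(\|k\|_2+\|k\|_n)$ for all $n\ge2$ and all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tonelli's theorem, the first expectation is at most $T^{-1}\E K_i(2T)\int|f|$, and $K_i\le A_i$. The second bound follows on taking $f=v_i$ and using the orthogonality of martingale differences.

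For part b we use the Burkholder-Rosenthal inequality \cite[Theorem 2.12]{HH}: martingale differences $\chi_j$ satisfy
\[
\E\Big|\sum_j\chi_j\Big|^n\le C_n\E\Big(\sum_j\E[\chi_j^2\mid\HH_{j-1}]\Big)^{n/2}+C_n\sum_j\E|\chi_j|^n .
\]
The same inequality for compensated Poisson integrals gives the required bound on the arrival terms.

Under a non-idling policy, entries occur only at arrivals and departures, one at a time. Since $h_i\le H$, the departures can be generated by thinning a Poisson process of rate $HN$. Hence $\sum_idK_i\le d\Pi$ for a Poisson process $\Pi$ of rate $\rho\le CN$. For $v\ge0$ and $a\ge1$, Rosenthal's inequality for nonnegative summands gives
\[
\E\Big(\int v\,d\Pi\Big)^a\le C_a\Big[\Big(\rho\int v\Big)^a+\rho\int v^a\Big].
\]
Take $v=\sum_iv_i(t-\cdot)$ and $a=n/2$. Then $\int v\le C\|k\|_2^2$, and $\int v^a\le C\|k\|_n^n$ by Jensen's inequality. After scaling by $N^{-n/2}$, the conditional variance term is therefore at most $C_n(\|k\|_2^n+\|k\|_n^n)$. The remaining term is at most $C_nN^{1-n/2}\|k\|_n^n$.
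\end{proof}

\subsection{Equations governing the queue.}

For $r\ge0$, let $k^r$ be the bounded kernel
\[
f_i(x)=\one\{x\ge0\}\Gb_i(x+r),\qquad
\varphi_i(x,s)=\one\{x\ge0\}\Gb_i(x+r)\Big(\frac{\one\{s>x\}}{\Gb_i(x)}-1\Big).
\]
For this kernel,
\[
Z_t(r)=\sum_j\varphi_{\iota_j}(t-\tau_j,S_j)+\sum_i\int_{[0,t]}\Gb_i(t+r-s)\,dK_i(s).
\]
Substitute $K_i=A_i-Q_i$ and integrate the $Q_i$ term by parts. Comparison with \eqref{eq:zetaN} gives $\zeta^N_t(r)=W_t(k^r)$.

We also have $W_{t+s}(k)=W_t(k(\cdot+s))$, where the shift acts on $x$. For $x\le x'$ and $S\sim G_i$, the variables $\one\{S>x\}/\Gb_i(x)$ and $\one\{S>x'\}/\Gb_i(x')$ have covariance $1/\Gb_i(x)-1$. It follows that the inner product of $k^{r'}(\cdot+s)$ and $k^r(\cdot+t)$ associated with $\|\cdot\|_2$ equals the right side of \eqref{eq:cov}.

Now set $r=0$ in \eqref{eq:zetaN}, and note that $Z_t(0)\le N$ is the number of busy servers. Write $\xi^N(t)=\zeta^N_t(0)$ and
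\[
\varepsilon^N(t)=\one\{t\ge0\}\,N^{-1/2}\sum_i\lambda_i^N\int_t^\infty\Gb_i(x)\,dx .
\]
We obtain, for all $t\in\R$,
\begin{equation}\label{eq:prelimit}
|\Qh(t)|\ge\Big(\xi^N(t)-\varepsilon^N(t)-\beta+\sum_ig_i*\Qh_i(t)\Big)^+,
\end{equation}
with equality under every non-idling policy.

\section{Uniform moment bounds.}

\subsection{The state equation on a half-line.}

Let $x\in\Lloc$, $u\in\U$ and $a\in\R$. We write $q^a[x,u]$ for the locally integrable function that vanishes on $(-\infty,a)$ and satisfies
\[
q=\Big(x-\beta+\sum_ig_i*(u_iq)\Big)^+\quad\text{on }[a,\infty).
\]
It exists and is unique by Picard iteration, because $\sum_ig_i(y)u_i(s)\le H$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item Suppose $\bar q\in\Lloc$ is nonnegative and $\bar q\ge x-\beta+\sum_ig_i*(u_i\bar q)$ almost everywhere on $[a,\infty)$. Then $q^a[x,u]\le\bar q$ almost everywhere. In particular, $q^a[x,u]$ increases when $x$ increases or $a$ decreases.
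\item If $x^n\to x$ in $\Lloc$ and $u^n\to u$ in $\U$, then $q^a[x^n,u^n]\to q^a[x,u]$ in $\Lloc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=q^a[x,u]$. In part a, $(q-\bar q)^+(t)\le H\int_a^t(q-\bar q)^+$, and Gronwall's lemma applies. In part b, $q^n=q^a[x^n,u^n]$ satisfies
\[
|q^n-q|(t)\le|x^n-x|(t)+\Big|\sum_ig_i*\big((u_i^n-u_i)q\big)(t)\Big|+H\int_a^t|q^n-q| .
\]
The middle term is at most $2H\int_a^tq$, and it tends to zero for each $t$ by weak-$*$ convergence. Gronwall's lemma applies again.
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose Assumption \ref{asm:ser}.b holds. Let $x$ be a measurable process such that
\begin{equation}\label{eq:noisecond}
\sup_t\|x(t)\|_n\le C_n\ \text{ for all }n\ge2,\qquad\Big\|\int_s^tx\Big\|_{2p}\le C\sqrt{t-s}\ \text{ for all }s<t .
\end{equation}
Then for $\gamma\in[1,p)$, the norm $\|q^a[x,u](t)\|_\gamma$ is bounded uniformly in $a$, in $t$ and over all random elements $u$ of $\U$.
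\end{proposition}

\begin{proof}
We may set $x=0$ on $(-\infty,a)$. Write $q=q^a[x,u]$ and
\[
z=\sum_ig_i*(u_iq),\qquad w=\sum_i\Gb_i*(u_iq),\qquad I=(\beta-x-z)^+,\qquad\rho=\beta+|x| .
\]
Here $w(t)$ is the area under the curve $r\mapsto\sum_i\int_a^tg_i(t+r-s)u_i(s)q(s)\,ds$, which corresponds to the last term in \eqref{eq:zetaN}. The function $w$ is absolutely continuous and vanishes up to time $a$. On $(a,\infty)$,
\begin{equation}\label{eq:w}
w'=q-z=x-\beta+I,\qquad q\le\rho+z\le\rho+Hw .
\end{equation}

\emph{Step 1: there is no idleness when $w$ is large.} Let $\Gb_*=\max_i\Gb_i$ and $B=\{y>0:\min_ih_i(y)<\delta\}$. By Assumption \ref{asm:ser}.b, we can fix $\delta>0$ so small that $H\int_B\Gb_*\le1/2$. Outside $B$ we have $\Gb_i\le g_i/\delta$ for all $i$, and so
\[
w(t)\le\frac{z(t)}\delta+\int_B\Gb_*(y)\,q(t-y)\,dy .
\]
By \eqref{eq:w}, $w'\ge-\rho$, and therefore
\[
q(t-y)\le\rho(t-y)+Hw(t)+H\int_{t-y}^t\rho .
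\]
Let $\psi(y)=\Gb_*(y)+H\int_y^\infty\Gb_*$. This function is integrable because the $G_i$ have second moments. The last two displays give $w\le z/\delta+w/2+\psi*\rho$. Hence
\begin{equation}\label{eq:I}
I\le\Big(\Gamma-\frac\delta2w\Big)^+,\qquad\text{where }\Gamma=\rho+\delta\,\psi*\rho .
\end{equation}

\emph{Step 2: a pathwise bound.} Fix $t\ge a$, and let $s$ be the last time in $[a,t]$ at which $w(s)\le\beta(t-s)/2$. Integrate \eqref{eq:w} over $[s,t]$ and use \eqref{eq:I}. This gives
\begin{equation}\label{eq:path}
w(t)\le\sup_{s\le t}\Big(\int_s^tx-\frac\beta2(t-s)\Big)+\int_0^\infty\Big(\Gamma(t-y)-\frac{\delta\beta}4y\Big)^+dy .
\end{equation}
The right side does not involve $u$.

\emph{Step 3: moments.} By \eqref{eq:noisecond} and Minkowski's inequality, every moment of $\Gamma(t)$ is bounded uniformly in $t$. Since $(\Gamma-b)^+\le\min(\Gamma,\Gamma^3/b^2)$ for $b>0$, the same is true of the last integral in \eqref{eq:path}.

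For the supremum, dyadic chaining and \eqref{eq:noisecond} give
\[
\Big\|\sup_{t-R\le s\le t}\Big|\int_s^tx\Big|\Big\|_{2p}\le C\sum_{n\ge0}2^{n/(2p)}(R2^{-n})^{1/2}\le C\sqrt R ,
\]
where the series converges because $p>1$. Split the lag $t-s$ into the ranges $[0,y]$ and $(2^{n-1}y,2^ny]$, $n\ge1$. By Markov's inequality, the supremum in \eqref{eq:path} exceeds $y$ with probability at most
\[
C\sum_{n\ge0}\frac{(2^ny)^p}{(2^ny)^{2p}}\le Cy^{-p}.
\]
Thus $\|w(t)\|_\gamma\le C$ for $\gamma<p$, and $q\le\rho+Hw$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}.}\label{sec:tightproof}

Fix a non-idling policy. Let $u=Q/|Q|$, with $u=e_1$ when $Q=0$. By \eqref{eq:prelimit} and Lemma \ref{lem:det}.a,
\[
|\Qh|=q^0[\xi^N-\varepsilon^N,u]\le q^0[\xi^N,u].
\]
The inequality holds at every $t$, since both sides satisfy their equations at every $t$. It remains to verify \eqref{eq:noisecond} for $\xi^N$, with constants independent of $N$ and the policy.

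The first condition follows from Lemma \ref{lem:moments}.b, because $\|k^0\|_n^n\le C\sum_im_i$. For the second, let $R=t-s$ and
\[
\ell(x,y)=\int_0^R\one\{0\le x-b<y\}\,db .
\]
Then $\int_s^t\xi^N=W_t(k)$, where $f_i(x)=\int\ell(x,y)G_i(dy)$ and $\varphi_i=\ell-f_i$. We have $\ell(x,y)\le y\wedge R$ and $\int\ell(x,y)\,dx=Ry$. Therefore
\[
\|k\|_n^n\le C_nR\sum_i\int y\,(y\wedge R)^{n-1}G_i(dy).
\]
This gives $\|k\|_2^2\le CR$. Since $(y\wedge R)^{2p-1}\le y^pR^{p-1}$, it also gives $\|k\|_{2p}^{2p}\le CR^p$. Lemma \ref{lem:moments}.b yields the second condition, and Proposition \ref{prop:bound} finishes the proof. \qed

\section{The limit control problem.}

\subsection{Uniqueness of the stationary solution.}

In this subsection $u$ is any random element of $\U$ that is jointly stationary with $\xi$. It need not be a control. A solution $q$ of \eqref{eq:state} is called stationary if $(\xi,u,q)$ is stationary. For such a solution with finite mean, define
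\[
z=\sum_ig_i*(u_iq),\qquad I=(\beta-\xi-z)^+,
\]
so that $q-z=\xi-\beta+I$.

Let $\Omega_0$ be a shift-invariant event. Stationarity gives $\E[(q(0)-z(0))\one_{\Omega_0}]=0$. It also gives $\E[\xi(0)\one_{\Omega_0}]=0$, because the time averages of $\xi$ tend to zero in $\mathbb L^2$. Hence
\begin{equation}\label{eq:idle}
\E[I(0)\one_{\Omega_0}]=\beta\,\PP(\Omega_0).
\end{equation}

\begin{proposition}\label{prop:unique}
Suppose Assumption \ref{asm:ser}.b holds. Then $q^u=\lim_{a\to-\infty}q^a[\xi,u]$ is the only stationary solution of \eqref{eq:state} with finite mean. For $\gamma\in[1,p)$, the norm $\|q^u(0)\|_\gamma$ is bounded uniformly in $u$.
\end{proposition}

\begin{proof}
The Gaussian process $\xi$ satisfies \eqref{eq:noisecond}, since its covariance is integrable. By Lemma \ref{lem:det}.a, Proposition \ref{prop:bound} and monotone convergence, $q^u$ exists, solves \eqref{eq:state} and has the stated moments. It is stationary because its construction commutes with shifts.

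Let $q$ be another stationary solution with finite mean. By Lemma \ref{lem:det}.a, $q\ge q^u$. In the obvious notation, it follows that $z\ge z^u$ and $I\le I^u$. Both $I$ and $I^u$ have mean $\beta$ by \eqref{eq:idle}, so $I=I^u$.

Let $\Omega_0$ be the invariant event that $q-q^u$ has positive integral over every left half-line. On $\Omega_0$ we have $z>z^u$ everywhere, because every $g_i$ is positive almost everywhere. Then $I=I^u$ forces $I=0$ on $\Omega_0$, and \eqref{eq:idle} gives $\PP(\Omega_0)=0$. Outside $\Omega_0$, the two solutions agree on some left half-line. They then agree everywhere by Gronwall's lemma.
\end{proof}

\begin{lemma}\label{lem:convex}
Suppose Assumption \ref{asm:ser}.b holds. For every control $u$, the vector $Y=u(0)q^u(0)$ is $\G_0$-measurable, integrable and satisfies \eqref{eq:feas}. Conversely, let $Y\ge0$ be $\G_0$-measurable and integrable, and let it satisfy \eqref{eq:feas}. Then the control $u=Y/|Y|$, with $u=e_1$ when $Y=0$, satisfies $u(0)q^u(0)\le Y$.
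\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:state} and Proposition \ref{prop:unique}. For the converse, stationarity and Fubini's theorem show that $\bar q(t)=|Y(t)|$ almost surely satisfies the hypothesis of Lemma \ref{lem:det}.a for every $a$. Hence $q^u\le|Y|$.
\end{proof}

\subsection{Limits of approximate solutions.}

\begin{lemma}\label{lem:compact}
Let $x^n$, $u^n$ and $Y^n$ be measurable processes on $\R$ with values in $\R$, $\Delta$ and $\R^d_+$, respectively. Suppose that $q^n=|Y^n|$ satisfies
\[
q^n=\Big(x^n-\beta+\sum_ig_i*Y_i^n\Big)^+,
\]
and that the following conditions hold.
\begin{itemize}
\item[(i)] $(x^n,u^n)\Rightarrow(\xi,u)$ in $\Lloc$.
\item[(ii)] There is $C$ such that, for every $A$, $\sup_{t\le A}\E q^n(t)\le C$ for all large $n$.
\item[(iii)] For each $t$, $Y^n(t)-u^n(t)q^n(t)\to0$ in probability.
\item[(iv)] For each $t$, the total variation distance between the laws of $(x^n,u^n,Y^n)$ and of its shift by $t$ tends to zero.
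\end{itemize}
Then $(x^n,u^n,Y^n)$ is tight in $\Lloc$. Every subsequential limit has the form $(\xi,u,uq)$, where $q$ is a stationary solution of \eqref{eq:state} with finite mean.

Suppose in addition that Assumptions \ref{asm:ser}.b and \ref{asm:cost} hold, that $u$ is a control, and that $\sup_{n,t}\|q^n(t)\|_\gamma<\infty$ for some $\gamma>p_0$. Then $\E\int_{-1}^0c(Y^n(t))\,dt\to J(u)$.
\end{lemma}

\begin{proof}
Let $z^n=\sum_ig_i*Y_i^n$, and extend $g_i$ by zero to the negative axis. By (ii), on any bounded time interval and for all large $n$,
\[
\E z^n(t)\le C,\qquad\E|z^n(t+s)-z^n(t)|\le C\sum_i\int_\R|g_i(y+s)-g_i(y)|\,dy .
\]
The last expression tends to zero with $s$. By the Kolmogorov-Riesz criterion and Markov's inequality, $z^n$ is tight in $\Lloc$. Hence so is $q^n=(x^n-\beta+z^n)^+$.

Pass to a subsequence and use the Skorokhod representation, so that $(x^n,u^n,q^n)\to(\xi,u,q)$ almost surely. The difference $Y^n-u^nq^n$ is bounded in norm by $2q^n$, and it tends to zero in measure by (iii). Hence $Y^n\to uq$ in $\Lloc$ in probability. Fatou's lemma and (ii) show that $q$ has mean at most $C$.

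The part of the convolution $g_i*Y_i^n$ that comes from lags greater than $A$ has mean at most $C\Gb_i(A)$, and the same is true in the limit. The remaining part converges. Thus $q$ solves \eqref{eq:state}, and the limit is stationary by (iv).

Under the additional hypotheses, $q=q^u$ by Proposition \ref{prop:unique}. Moreover, $c(Y^n(t))$ is uniformly integrable with respect to $\PP\otimes dt$ on $[-1,0]$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:dense}
Under Assumptions \ref{asm:ser}.b and \ref{asm:cost}, $V$ is the infimum of $J$ over regular controls.
\end{lemma}

\begin{proof}
Up to null sets, $\G_0$ is generated by countably many of the variables $\zeta_t(r)$ with $t\le0$ and $r\in\mathbb Q_+$. Hence any control $u$ is a limit in $\mathbb L^1$ of Lipschitz functions of finitely many of them. By composing with the projection onto $\Delta$, we may take these functions to be $\Delta$-valued. Averaging over a short time interval changes them little, by mean square continuity.

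Thus there are regular controls $u^n\to u$ in $\mathbb L^1$. Apply Lemma \ref{lem:compact} with $x^n=\xi$ and $Y^n=u^nq^{u^n}$. Its moment hypotheses hold by Proposition \ref{prop:unique}. We obtain $J(u^n)\to J(u)$.
\end{proof}

\section{Convergence of the optimal costs.}

Throughout this section we consider a sequence of policies, possibly along a subsequence of $N$, such that
\begin{equation}\label{eq:L1}
\frac1T\int_0^T\E|\Qh(t)|\,dt\le C\qquad\text{for all }T\ge T_N,
\end{equation}
for some integers or reals $T_N\ge N$. We are free to increase $T_N$. Let $\sigma=\sigma_N$ be uniform on $[0,T_N]$ and independent of the system. Let $\F_\sigma$ be generated by $\sigma$ and the history up to time $\sigma$. The laws of $\sigma$ and $\sigma+t$ differ by at most $|t|/T_N$ in total variation. Therefore all limits of processes observed from time $\sigma$ are jointly stationary.

\subsection{A fluid limit and a central limit theorem.}

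\begin{lemma}\label{lem:fluid}
Let $f$ be an integrable Borel function that vanishes on a left half-line. Then
\[
\frac1N\int f(\sigma-s)\,dK_i(s)\to\lambda_i\int f\quad\text{in }\mathbb L^1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moments}.a, it suffices to treat smooth $f$ with compact support. In that case
\[
\int f(\sigma-s)\,dK_i(s)=\int f(\sigma-s)\,dA_i(s)-\int f'(\sigma-s)Q_i(s)\,ds .
\]
The first term on the right obeys the law of large numbers. The second is $O(\sqrt N)$ in $\mathbb L^1$ by \eqref{eq:L1}.
\end{proof}

We call $k$ an \emph{innovation kernel} if $f_i(x)=0$ for $x\ge0$ and $\varphi_i(x,s)=0$ for $s\le x$. These kernels form a vector space. The explicit form of $k^r$ shows that it contains $k^r(\cdot+t)-k^{t+r}$ for all $t,r\ge0$. The corresponding variable is
\[
W_\sigma\big(k^r(\cdot+t)-k^{t+r}\big)=\zeta^N_{\sigma+t}(r)-\zeta^N_\sigma(t+r),
\]
which is the revision of the curve during $(\sigma,\sigma+t]$.

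\begin{lemma}\label{lem:clt}
Let $k$ be a bounded kernel with $\|k\|_2<\infty$. Then
\[
\E\big[e^{\mathrm iW_\sigma(k)}\mid\sigma\big]\to e^{-\|k\|_2^2/2}\quad\text{in }\mathbb L^1 .
\]
If $k$ is an innovation kernel, the same holds with conditioning on $\F_\sigma$.
\end{lemma}

\begin{proof}
We use the martingale central limit theorem \cite[Corollary 3.1]{HH} in the following form. If the differences in a martingale array are uniformly bounded by $o(1)$, and their conditional variances sum to a quantity that tends in probability to a constant $b$, then the sum converges in law to $\mathcal N(0,b)$. The hypotheses persist under conditioning on events of the initial $\sigma$-field whose probabilities are bounded below. Hence the conditional characteristic function, given the initial $\sigma$-field, converges in $\mathbb L^1$.

Apply this to $N^{-1/2}\sum_j\varphi_{\iota_j}(\sigma-\tau_j,S_j)$, with the filtration $(\HH_j)$ enlarged by $\sigma$. By Lemma \ref{lem:fluid}, the conditional variances sum to
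\[
\frac1N\sum_i\int v_i(\sigma-s)\,dK_i(s)\to b=\sum_i\lambda_i\int v_i .
\]
The arrival part of $W_\sigma(k)$ is measurable with respect to the initial $\sigma$-field. Given $\sigma$, it is a compensated Poisson integral, and its characteristic function at $1$ tends to $\exp(-\frac12\sum_i\lambda_i\int f_i^2)$. This proves the first claim.

For an innovation kernel, use instead the filtration $(\F_\sigma\vee\HH_j)_j$. Jobs that have left by time $\sigma$ contribute zero. By (P2), the other terms are martingale differences. With $x_j=\sigma-\tau_j$, their conditional variances sum to
\[
\frac1N\sum_jv_{\iota_j}(x_j)\frac{\one\{S_j>x_j\}}{\Gb_{\iota_j}(x_j)}=\frac1N\sum_i\int v_i(\sigma-s)\,dK_i(s)+\frac{W_\sigma(k')}{\sqrt N}.
\]
Here $k'$ has no arrival part, and $\varphi_i'(x,s)=v_i(x)(\one\{s>x\}/\Gb_i(x)-1)$. Since $v_i\le\Gb_i\sup\varphi_i^2$, we have $\|k'\|_2<\infty$. By Lemma \ref{lem:moments}.a the last term vanishes in the limit, so the sum again tends to $b$. The arrival part now involves only arrivals after $\sigma$. Given $\sigma$, it is independent of $\F_\sigma$, and the second claim follows.
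\end{proof}

By Lemma \ref{lem:clt} and the Cram\'er-Wold device, the finite-dimensional distributions of $\zeta^N_{\sigma+t}(r)$ converge to those of $\zeta$. By Lemma \ref{lem:moments}.a,
\[
\E|\zeta^N_{\sigma+t}(r)-\zeta^N_{\sigma+s}(r)|^2\le C|t-s|\qquad\text{for }s,t\le T_N .
\]
So the paths are approximated in mean, uniformly in $N$, by step functions built from their values at rational times. Also, $\E\,\varepsilon^N(\sigma+t)\le T_N^{-1}\int\varepsilon^N\le CN^{-1/2}$. Setting $x^N=(\xi^N-\varepsilon^N)(\sigma+\cdot)$, we conclude that
\begin{equation}\label{eq:fclt}
\big(\zeta^N_{\sigma+\cdot},\,x^N\big)\Rightarrow(\zeta,\xi)\quad\text{in }\mathbb S\times\Lloc,
\end{equation}
jointly with the values at rational times. This convergence also holds conditionally on $\sigma$.

\subsection{The lower bound.}

\begin{proposition}\label{prop:lower}
Under Assumptions \ref{asm:ser}.b and \ref{asm:cost}, there is a control $\bar u$ with $J(\bar u)\le\liminf_NV^N$.
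\end{proposition}

\begin{proof}
Let $V_*=\liminf_NV^N$, which is finite by Theorem \ref{thm:tight}. Along a subsequence, choose policies whose costs tend to $V_*$. They satisfy \eqref{eq:L1} by the lower bound on $c$. After increasing $T_N$, we may also assume that
\[
\limsup_N\E\int_{-1}^0c(\Qh(\sigma+t))\,dt\le V_* .
\]
Let $\upsilon^N(t)=Q(\sigma+t)/|Q(\sigma+t)|$, with value $e_1$ when the queue is empty. Since $\U$ is compact, we may assume that $\upsilon^N\Rightarrow u$ in $\U$, jointly with \eqref{eq:fclt}. The pair $(\zeta,u)$ is stationary.

\emph{Step 1: the limit costs no more.} By \eqref{eq:prelimit} and Lemma \ref{lem:det}.a, for every $a$,
\[
\Qh(\sigma+\cdot)\ge\upsilon^Nq^a[x^N,\upsilon^N].
\]
In a Skorokhod representation, Lemma \ref{lem:det}.b shows that the right side converges weakly in $\mathbb L^1[-1,0]$ to $u\,q^a[\xi,u]$. The functional $Y\mapsto\int_{-1}^0c(Y)$ is convex and lower semicontinuous on the nonnegative functions, and so it is weakly lower semicontinuous. Since $c$ is nondecreasing, Fatou's lemma gives
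\[
\E\int_{-1}^0c\big(u\,q^a[\xi,u]\big)\,dt\le V_* .
\]
Let $a\to-\infty$. The stationary process $Y=uq^u$ then satisfies $\E\,c(Y(0))\le V_*$. It is integrable, and it satisfies the inequality in \eqref{eq:feas}.

\emph{Step 2: the limit does not anticipate.} The restrictions of $\upsilon^N$ and $\zeta^N_{\sigma+\cdot}$ to $(-\infty,0]$ are $\F_\sigma$-measurable. By the second part of Lemma \ref{lem:clt}, the restriction of $(\zeta,u)$ to $(-\infty,0]$ is therefore independent of the family
\[
\{\zeta_t(r)-\zeta_0(t+r):t,r\in\mathbb Q_+\}.
\]
This family and $\G_0$ together generate $\zeta$, up to null sets. Since $Y(0)$ is a function of that restriction, we have
\[
\E[Y(0)\mid\zeta]=\E[Y(0)\mid\G_0].
\]

\emph{Step 3: removing all information other than the curve.} Denote this conditional expectation by $\bar Y$. By joint stationarity, $\E[Y(t)\mid\zeta]=\bar Y(t)$ for each $t$. The constraint \eqref{eq:feas} is linear, and its right side is a function of $\zeta$. Hence it holds for $\bar Y$. Lemma \ref{lem:convex} and Jensen's inequality now give a control $\bar u$ with
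\[
J(\bar u)\le\E\,c(\bar Y)\le\E\,c(Y(0))\le V_* .\qedhere
\]
\end{proof}

\subsection{Tracking policies.}

\begin{lemma}\label{lem:track}
Suppose \eqref{eq:L1} holds and the $N$th policy tracks a process $u^N$. Suppose the coordinates of $u^N$ are Lipschitz in time, with a constant $L$ independent of $N$. Then $\Qh(\sigma)-u^N(\sigma)|\Qh(\sigma)|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\lambda^N=\sum_i\lambda^N_i$. The departure intensity in (P3) can be written as
\[
\mu(t)=\sum_i\int_{[0,t]}g_i(t-s)\,dK_i(s)+\sqrt N\,W_t(k),
\]
where $k$ has no arrival part and $\varphi_i(x,s)=\one\{x\ge0\}h_i(x)(\one\{s>x\}-\Gb_i(x))$. This kernel has $\|k\|_2<\infty$. Lemmas \ref{lem:moments}.a and \ref{lem:fluid} therefore give
\begin{equation}\label{eq:mu}
\E|\mu(\sigma)-\lambda^N|=o(N).
\end{equation}

Fix $i$ and consider the deficit $D_i=u^N_i|Q|-Q_i$, whose jumps have size at most $1$. Let $\phi$ vanish on $(-\infty,1]$ and have derivative $\phi'(y)=\min\{N^{-1/4}(y-1)^+,1\}$. A jump that starts from $D_i\le0$ leaves $\phi(D_i)$ equal to zero.

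When $D_i>0$, the queue is nonempty, so all servers are busy and arrivals join the queue. Moreover, a departure starts a job of some class other than $i$. Thus $D_i$ jumps by $u_i^N-1$ at class $i$ arrivals, by $u_i^N$ at other arrivals, and by $-u_i^N$ at departures. Between jumps its derivative is at most $L|Q|$. Since $\phi''\le N^{-1/4}$, the drift of $\phi(D_i)$ is at most
\[
\phi'(D_i)\Big[u_i^N(\lambda^N-\mu)-\lambda_i^N+L|Q|\Big]+N^{-1/4}(\lambda^N+HN).
\]
Integrate over $[0,T_N]$, and use $\phi(D_i(0))=0$ and $\phi\ge0$. By \eqref{eq:L1} and \eqref{eq:mu}, we obtain
\[
\lambda_i^N\,\E\phi'(D_i(\sigma))\le\E|\mu(\sigma)-\lambda^N|+L\,\E|Q(\sigma)|+CN^{3/4}=o(N).
\]
Hence $\PP(D_i(\sigma)>1+N^{1/4})\to0$ for every $i$. Since $\sum_iD_i=0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:mainproof}

We begin with part b. By Theorem \ref{thm:tight}, the tracking policies satisfy \eqref{eq:L1}. Choose $T_N$ so that the average cost over $[0,T_N]$ is within $1/N$ of $J^N(\pi^N)$. We apply Lemma \ref{lem:compact} to $x^N$, $u^N(\sigma+\cdot)$ and $Y^N=\Qh(\sigma+\cdot)$.

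The equation required there is \eqref{eq:prelimit}, which holds with equality. A regular control is a continuous map from $\mathbb S$ to $\Lloc$, so \eqref{eq:fclt} gives (i). Theorem \ref{thm:tight} gives (ii), as well as the bound in $\mathbb L^\gamma$ for $\gamma\in(p_0,p)$. Condition (iv) holds by the choice of $\sigma$. The coordinates of $u^N$ are Lipschitz with constant $1/\delta$, so Lemma \ref{lem:track} gives (iii). Therefore
\[
\E\int_{-1}^0c(\Qh(\sigma+t))\,dt\to J(u).
\]
By Theorem \ref{thm:tight}, the left side differs from the average cost over $[0,T_N]$ by $O(1/T_N)$. This proves part b.

Part b and Lemma \ref{lem:dense} give $\limsup_NV^N\le V$. Proposition \ref{prop:lower} gives $V\le J(\bar u)\le\liminf_NV^N$. Parts a and c follow. For the last assertion, take regular controls whose costs tend to $V$, and use the $n$th of them in the $N$-server system, where $n=n(N)$ tends to infinity slowly enough. \qed

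\section{The $c\mu$ rule.}\label{sec:cmu}

\begin{proof}[Proof of Theorem \ref{thm:cmu}]
Constant controls are regular, and a non-idling priority rule that ranks class $i$ last tracks $e_i$. By Theorem \ref{thm:main}.b, the cost of such a rule tends to $J(e_i)=c_i\E q^{e_i}(0)$.

The function $g_1-\theta\Gb_1$ is nonnegative and has integral $1-\theta m_1<1$. For $i\ne1$, the function $\theta\Gb_i-g_i$ is also nonnegative. Let $\delta_0$ be the unit mass at zero, put $\nu_1=\delta_0$, and define
\[
\nu_i=(\delta_0+\theta\Gb_i-g_i)*\sum_{n\ge0}(g_1-\theta\Gb_1)^{*n},\qquad i\ne1 .
\]
Each $\nu_i$ is a nonnegative measure on $[0,\infty)$ with total mass $m_i/m_1$. If $\widetilde g_i(s)$ is the Laplace transform of $g_i$, then $\delta_0+\theta\Gb_i-g_i$ has transform $(s+\theta)(1-\widetilde g_i(s))/s$. So $\nu_i$ has transform $(1-\widetilde g_i)/(1-\widetilde g_1)$. In other words,
\[
(\delta_0-g_1)*\nu_i=\delta_0-g_i .
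\]

Let $u$ be any control. Set $Y=uq^u$ and $\bar q=\sum_i\nu_i*Y_i$. Then $\bar q\ge0$, and
\[
\bar q-g_1*\bar q=\sum_i(Y_i-g_i*Y_i)\ge\xi-\beta .
\]
By Lemma \ref{lem:convex}, applied to $\bar q(0)e_1$, we have $q^{e_1}\le\bar q$. Taking expectations,
\begin{equation}\label{eq:work}
m_1\E q^{e_1}(0)\le\sum_im_i\E Y_i(0).
\end{equation}
If class $1$ has the smallest ratio $c_i/m_i$, multiplying \eqref{eq:work} by $c_1/m_1$ gives $J(e_1)\le J(u)$. Thus $J(e_1)=V$, and part a follows from Theorem \ref{thm:main}.a.

For part b, take $u=e_2$. The absolutely continuous part of $\nu_2$ now has a density that is positive almost everywhere. We have $q^{e_2}\ge(\xi-\beta)^+$, and $\xi$ is ergodic because it is Gaussian with covariance tending to zero. Hence $\bar q(0)>0$ almost surely. On the other hand, \eqref{eq:idle} shows that $q^{e_1}(0)=0$ with positive probability. So \eqref{eq:work} is strict, and we may define $\eta>0$ by
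\[
1-\eta=\frac{m_1\E q^{e_1}(0)}{m_2\E q^{e_2}(0)} .
\]
For costs in the stated range, the $c\mu$ rule ranks class $2$ last, while $J(e_2)>J(e_1)\ge V$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:counter}.}\label{app:counter}

The idea is to schedule so that congestion is repeatedly pushed away from one phase of a periodic cycle. Too much capacity is then left idle at that phase.

Let $M$ and $U$ be independent, with $\PP(M=n)=2^{-n}$ for $n\ge1$ and $U$ uniform on $[0,1/4]$. Let $G_1$ be the law of $M+U$, and $G_2$ the law of $M-U$. Both have exponential tails and hazard rates bounded by $4$, so Assumption \ref{asm:ser}.a holds.

Put $b=1/32$. Let $\upsilon:\R\to\Delta$ be Lipschitz and $1$-periodic, with $\upsilon=e_2$ on $[-1/3,-b]$ and $\upsilon=e_1$ on $[b,1/3]$. For each $N$, use a policy that tracks $\upsilon$.

Suppose the conclusion fails. Then \eqref{eq:L1} holds along a subsequence, and we may take the $T_N$ to be integers. The convergence \eqref{eq:fclt}, Lemma \ref{lem:track} and the first part of Lemma \ref{lem:compact} do not use Assumption \ref{asm:ser}.b. They yield a stationary solution $q$ of \eqref{eq:state} with finite mean, for $u=\upsilon(\Theta+\cdot)$. Here $\Theta$ is uniform modulo $1$ and is determined by $u$. It is independent of $\xi$, because \eqref{eq:fclt} holds conditionally on $\sigma$.

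Define $z$ and $I$ as in \eqref{eq:idle}. Let $\bar q(s)$, $\bar z(s)$ and $\bar I(s)$ be the conditional means of $q(0)$, $z(0)$ and $I(0)$ given $\Theta=s$, regarded as $1$-periodic functions. Stationarity gives
\[
\bar z(s)=4\int_{s-1/4}^s\upsilon_1\bar q+4\int_s^{s+1/4}\upsilon_2\bar q .
\]
For $|s|\le b$, both integrands vanish outside $[-b,b]$. Hence $\bar z\le4\Lambda$ on $[-b,b]$, where $\Lambda=\int_{-b}^b\bar q<\infty$.

Let $\kappa=\E\,\xi(0)^+=(2\pi)^{-1/2}$. Since $q\le\xi^++z$, we have $\Lambda\le(\kappa+4\Lambda)/16$, that is, $\Lambda\le\kappa/12$. Since $I\ge(-\xi)^+-z$, it follows that $\bar I\ge\kappa-4\Lambda\ge2\kappa/3$ on $[-b,b]$. By \eqref{eq:idle},
\[
\beta=\E I(0)\ge\frac1{16}\cdot\frac{2\kappa}3=\frac{\kappa}{24}>\frac1{100},
\]
which is a contradiction. \qed

\end{document}
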